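# A short proof that threshold functions have average specification number at most $2n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anthony proved that the average specification number of a Boolean threshold function of $n$ variables lies between $n+1$ and $2n$. His upper bound rests on a theorem of Fukuda, Tamura and Tokuyama about faces of arrangements and oriented matroids. We give a self-contained proof of about one page, with no induction and no theory of arrangements. We choose a least weight vector for each threshold function, and Radon's lemma shows that at most $n$ neighbouring functions have a smaller one.

## 1. The theorem and its history

Let $n\ge1$ and $X=\{0,1\}^n$. An affine function $a$ on $\mathbb R^n$ *represents* $f\colon X\to\{-1,1\}$ if $f(x)a(x)>0$ for all $x\in X$. The functions that have a representation are the *threshold functions*, and $H$ denotes the set of them.

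A set $S\subseteq X$ *specifies* $f\in H$ if no other member of $H$ agrees with $f$ on $S$. Let $\sigma(f)$ be the least size of such a set, and let $\overline\sigma_n$ be the average of $\sigma(f)$ over $H$.

**Theorem** (Anthony [1, Theorem 6.1]). *For every $n\ge1$,*
$$n+1\le\overline\sigma_n\le 2n,$$
*and the lower inequality is strict for $n\ge2$.*

This answered a question of Gutekunst, Mészáros and Petersen [6, Problem 3].

**Previous results.** The bound $\sigma(f)\ge n+1$ is in Hu [8]. Anthony, Brightwell and Shawe-Taylor [2] proved $\overline\sigma_n\le n^2$ for $n\ge2$. A theorem of Doliwa, Fan, Simon and Zilles [3], based on the VC-dimension density bound of Haussler, Littlestone and Warmuth [7], gives $\overline\sigma_n<2n+2$.

To reach $2n$, Anthony identifies $\sigma(f)$ with the number of facets of a chamber in a hyperplane arrangement. He then passes to the sphere and quotes the theorem of Fukuda, Tamura and Tokuyama [4]. Xie [11] has since proved $\overline\sigma_n\ge 2n-O(n^{-98})$, taking the upper bound from the same source. So the bound $2n$ is sharp even in its additive constant.

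**What is new.** The contribution is a direct proof of the upper bound, namely Step 1 below. It replaces the theorem of [4] and makes the facet correspondence and the passage to the sphere unnecessary.

The case of [4] that Anthony needs can also be proved by deletion and restriction. That route requires a statement about all arrangements, an induction on both the dimension and the number of hyperplanes, and an account of how facets split. The proof here stays inside $H$ and is a single double count. Its only tool is the following fact.

**Radon's lemma** [9]. *Any $n+2$ points $p_i\in\mathbb R^n$ can be split into two groups whose convex hulls meet.*

Indeed, the $n+1$ linear equations $\sum\lambda_i=0$, $\sum\lambda_ip_i=0$ have a nonzero solution. Scale it so that the positive $\lambda_i$ sum to $1$. Then $\sum_{\lambda_i>0}\lambda_ip_i=\sum_{\lambda_i\le0}(-\lambda_i)p_i$ lies in both hulls.

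**Ideas taken from elsewhere.** Counting the constraints whose removal improves an optimum is the idea behind the leave-one-out bound for support vectors of Vapnik and Chervonenkis [10]. It is also standard in geometric optimisation, as are lexicographic minima; see [5]. Our use of Radon's lemma follows Radon's proof of Helly's theorem.

Applied directly to all $n+1$ coefficients of a representation, these ideas give $2n+2$. To obtain $2n$ we fix the constant term, and we recover the edges this loses by reversing the order for the functions that are negative at one chosen point.

Steps 2 and 3 are short proofs of known facts [2, 8, 12].

## 2. The proof

Write $f^x$ for $f$ with its value at $x$ reversed. Call $x$ *essential* for $f\in H$ if $f^x\in H$. In that case $\{f,f^x\}$ is an *edge of direction $x$*. Let $E$ be the set of edges, so that $(H,E)$ is a graph.

### Step 1. There are at most $n|H|$ edges.

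For $f\in H$, let $K_f$ be the set of $w\in\mathbb R^n$ satisfying
$$\varepsilon\le f(x)\bigl(f(0)+w\cdot x\bigr)\le 1/\varepsilon\qquad\text{for each }x\in X. \tag{1}$$
Any representation of $f$ can be scaled to have constant term $f(0)$. Since $H$ is finite, we can therefore fix $\varepsilon>0$ so small that every $K_f$ is nonempty. Each $K_f$ is compact, because $X$ contains the unit vectors.

Put $u=(1,0,\dots,0)$. Let $<_f$ be the lexicographic order on $\mathbb R^n$ if $f(u)=1$, and the opposite order if $f(u)=-1$. Let $w_f$ be the $<_f$-least point of $K_f$, found by optimising the coordinates one after another. For adjacent $f,g$ with $f(0)=g(0)$,
$$\text{draw an arrow } f\to g\quad\text{if}\quad w_g<_f w_f .$$

*There are as many arrows as edges.* Consider an edge $\{f,g\}$ of direction $x$.

- If $x\notin\{0,u\}$, the orders $<_f$ and $<_g$ coincide, and $w_f\ne w_g$ by (1) at $x$. The edge carries one arrow.
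- If $x=u$, say $f(u)=1$ and $g(u)=-1$, then (1) at $u$ gives $(w_g)_1<-f(0)<(w_f)_1$. So $w_g<_fw_f$ and $w_f<_gw_g$. The edge carries two arrows.
- If $x=0$, the edge carries no arrow.

The reflection $x_1\mapsto1-x_1$ preserves $H$ and exchanges $0$ with $u$. Hence these two directions have equally many edges, and the claim follows.

*At most $n$ arrows leave any $f$.* If $f\to f^x$, then $w_{f^x}$ satisfies all the conditions (1) for $f$ except the one at $x$. Suppose that $n+1$ arrows leave $f$. By Radon's lemma, $w_f$ and the $n+1$ corresponding points $w_{f^x}$ split into two groups whose convex hulls share a point $p$.

Each condition in (1) fails for at most one of these $n+2$ points. It therefore holds throughout one of the groups, and by convexity it holds at $p$. Thus $p\in K_f$. But the group not containing $w_f$ lies in the convex set $\{w:w<_fw_f\}$. So $p<_fw_f$, contradicting the choice of $w_f$.

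The two claims give $|E|\le n|H|$.

### Step 2. The number $\sigma(f)$ is the degree of $f$.

A specifying set must contain every essential point $x$, in order to distinguish $f$ from $f^x$. It remains to show that every $g\in H\setminus\{f\}$ differs from $f$ at an essential point.

Let $a$ represent $f$ and let $b$ represent $g$. Perturb $b$ so that the ratios $b(x)/a(x)$, $x\in X$, are distinct. This is possible because each of the finitely many coincidences is a nontrivial linear equation in $b$.

Let $x$ be the point with the smallest ratio. Since $f\ne g$, this ratio is negative, so $f(x)\ne g(x)$. Choose $t$ strictly between the two smallest ratios. On $X$ we have $b-ta=a\,(b/a-t)$, so $b-ta$ represents $f^x$. Hence $x$ is essential.

Steps 1 and 2 give the upper bound:
$$\overline\sigma_n=\frac{2|E|}{|H|}\le2n .$$

### Step 3. The lower bound.

Let $a$ represent $f$, and let $S\subseteq X$ have at most $n$ points. Some nonzero affine function $h$ vanishes on $S$, and $h(y)\ne0$ for some $y\in X$. For all $t$ in a half-line, $a+th$ has sign $-f(y)$ at $y$. For all but finitely many $t$, it has no zero on $X$. A value of $t$ with both properties gives a threshold function that agrees with $f$ on $S$ but not at $y$. Hence $\sigma(f)\ge n+1$.

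Finally, every $y\in X$ is essential for the constant function $-1$, because $\frac12-\sum_i|x_i-y_i|$ is affine on $X$ and positive only at $y$. So this function has specification number $2^n$, which exceeds $n+1$ for $n\ge2$. This completes the proof of the theorem. ∎

## 3. Complements

Nothing from here on is needed for the theorem.

**The upper bound is strict for $n\ge2$.** Divide $H$ into four classes according to the pair $(f(0),f(u))$. The functions $\pm1$ and $\pm(2x_1-1)$ show that all four are nonempty. In each class, the function with the least $w_f$ can send an arrow only in direction $u$. Hence
$$|E|\le n|H|-4(n-1).$$
For $n=2$ this is an equality, with $|H|=14$ and $|E|=24$.

**Other domains and polynomial threshold functions.** Let $X$ be any finite set that affinely spans $\mathbb R^n$, and let $m_x$ be the number of edges of direction $x$. Choose an affine basis in $X$ and take coordinates in which it consists of $0$ and the unit vectors. Label the basis so that $m_u\ge m_0$.

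Step 1 now produces $|E|+m_u-m_0\ge|E|$ arrows, so the reflection is not needed. The rest of the proof of $n+1\le\overline\sigma\le2n$ is unchanged.

For $1\le d\le n$, put $N=\sum_{i=0}^d\binom ni$. The nonconstant multilinear monomials of degree at most $d$ embed the cube in $\mathbb R^{N-1}$. The image spans affinely, since multilinear monomials are linearly independent on the cube. So polynomial threshold functions of degree at most $d$ have average specification number between $N$ and $2N-2$. This is the bound of [1, Proposition 4.19].

**The formulation with facets.** The question in [6] concerns the facets of the cones
$$C_f=\{a: f(x)a(x)\ge0\text{ for all }x\in X\}.$$
The hyperplanes $\{a:a(x)=0\}$ are distinct. So the one indexed by $x$ supports a facet of $C_f$ exactly when some affine $c$ satisfies $c(x)=0$ and $f(y)c(y)>0$ for all $y\ne x$.

If $x$ is essential, a suitable positive combination of representations of $f$ and $f^x$ is such a $c$. Conversely, given $c$, subtracting the constant $\delta f(x)$ for small $\delta>0$ gives a representation of $f^x$. By Step 2, $C_f$ has exactly $\sigma(f)$ facets. This recovers [1, Theorem 3.3] and shows that the average number of facets lies between $n+1$ and $2n$.

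## Appendix. The fourth operation

Anthony also settles a separate conjecture of Lozin et al. For $3\le k\le n-1$, it concerns the Boolean function
$$F=(x_2\vee\dots\vee x_k)(x_1\vee x_{n+2})\ \vee\ x_2\cdots x_{n-1}(x_n\vee x_{n+1})\ \vee\ x_1(x_{n+1}\vee x_{n+2}).$$

**Proposition** [1, Theorem 9.1]. *If $k\le n-2$, two true points of $F$ have the same sum as two false points, so $F$ is not a threshold function. If $k=n-1$, then $F$ is a threshold function that depends on all $n+2$ variables, and $\sigma(F)=n+3$.*

For $k=n-1$, the proof in [1] lists $3n+1$ extremal points and eliminates $2n-2$ of them by summability certificates. It is shorter to check directly that the remaining $n+3$ points specify $F$. The points and the numerical weights below are Anthony's.

*Proof.* Identify points with subsets of $\{1,\dots,n+2\}$. For $k\le n-2$, take the true points $\{2,\dots,n\}$ and $\{1,n+1\}$, and the false points $\{2,\dots,k,n+1\}$ and $\{1,k+1,\dots,n\}$.

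Now let $k=n-1$ and $M=\{2,\dots,n-1\}$. Consider any threshold function $g$, true exactly when $w\cdot x\ge t$. Put $(\alpha,\beta,\gamma,\delta)=(w_1,w_{n+2},w_{n+1},w_n)$ and $\mu=\sum_{j\in M}w_j$. Let $S$ consist of the following $n+3$ points:

- the true points $\{j,n+2\}$ for $j\in M$, $M\cup\{n\}$ and $\{1,n+1\}$;
- the false points $\{n,n+1,n+2\}$, $M$ and $\{1,n\}$.

Then $g$ agrees with $F$ on $S$ exactly when
$$\min\{w_j+\beta,\ \mu+\delta,\ \alpha+\gamma\}\ \ge\ t\ >\ \max\{\beta+\gamma+\delta,\ \mu,\ \alpha+\delta\}\qquad(j\in M). \tag{2}$$
Assume (2). Comparing terms on its two sides gives, in turn,
$$\delta>0,\qquad\gamma>\delta,\qquad w_j>\gamma+\delta,\qquad\beta>\mu-w_j>\gamma,\qquad\alpha>\beta,$$
where the fourth comparison uses $|M|\ge2$. So all weights are positive, and each term in the expansion of $F$ has weight at least $t$.

Every false point of $F$ is contained in one of the three false points of $S$, or in $(M\setminus\{j\})\cup\{n,n+1\}$ for some $j\in M$. The last set has weight $\mu-w_j+\gamma+\delta<\mu<t$. Hence (2) forces $g=F$.

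System (2) has the solution $w_j=4$ for $j\in M$, $(\alpha,\beta,\gamma,\delta)=(4n-9,\,4n-11,\,2,\,1)$ and $t=4n-7$. So $F$ is a threshold function specified by $S$, and Step 3 gives $\sigma(F)=n+3$. An irrelevant variable could be given weight zero, which (2) excludes. ∎
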